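\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\wt}{\widetilde}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hk}{hk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Codimensions of Grassmann envelopes]{On codimensions of Grassmann envelopes of finite dimensional Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

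\begin{abstract}
Let $L$ be any finite dimensional non-nilpotent $\ZZ_2$-graded Lie algebra over a field of characteristic zero. We show that the codimensions of its Grassmann envelope are asymptotic to $Cn^td^n$, where $C>0$ and both $2t$ and $d$ are integers. In particular, the PI-exponent of this Lie superalgebra exists and is an integer, as was known for simple $L$. The graded codimensions have asymptotics of the same form, with the same $d$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper the ground field $F$ has characteristic zero. The polynomial identities of an algebra $A$, associative or not, are measured by its codimension sequence $c_n(A)$, whose definition is recalled in Section~\ref{s2}. When this sequence is exponentially bounded, there are two basic questions about it. The first, due to Amitsur, is whether the PI-exponent $\exp(A)=\lim\sqrt[n]{c_n(A)}$ exists and is an integer. The second, due to Regev, is finer. It asks whether
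\begin{equation}\label{reg}
c_n(A)\sim Cn^td^n,\qquad C>0,\quad t\in\tfrac12\ZZ,\quad d\in\mathbb N,
\end{equation}
where $\sim$ means that the ratio tends to $1$.

For associative PI-algebras the exponential bound was found by Regev \cite{Re1}, and Giambruno and Zaicev \cite{GZ1} answered the first question positively. Formula (\ref{reg}) was proved for matrix algebras in \cite{Re2}, for unital algebras with a Capelli identity in \cite{BR2}, and for all unital PI-algebras in \cite{B}.

Zaicev \cite{Z} showed that every finite dimensional Lie algebra has an integer PI-exponent. Gordienko \cite{Go} extended this to graded codimensions, which he determined up to a polynomial factor. In infinite dimension integrality fails \cite{ZM1}.

Less is known about Lie superalgebras. Their exponent can be non-integral even in finite dimension \cite{GZ2}. It is an integer if the commutator subalgebra is nilpotent \cite{ZM2}, and other families are treated in \cite{PRZ,RZ2,ZR}. The work closest to ours is that of Repov\v s and Zaicev \cite{RZ}. For a finite dimensional \emph{simple} Lie algebra $L$ with a $\ZZ_2$-grading over an algebraically closed field, they proved that the ordinary and the graded PI-exponent of the Grassmann envelope both equal $\dim L$.

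We remove the assumptions that $L$ is simple and that $F$ is algebraically closed. We also strengthen the conclusion from the existence of the exponent to formula (\ref{reg}).

\begin{theorem}\label{t1}
Let $L=L_0\oplus L_1$ be a finite dimensional non-nilpotent $\ZZ_2$-graded Lie algebra over a field $F$ of characteristic zero, and let $\wt L=L_0\otimes G_0\oplus L_1\otimes G_1$ be its Grassmann envelope. Then
$$
c_n(\wt L)\sim Cn^td^n
$$
for some $C>0$, $t\in\frac12\ZZ$ and some integer $1\le d\le\dim L$. In particular, $\exp(\wt L)$ exists and is a positive integer. For algebraically closed $F$ we have $d=\dim L$ if and only if $L$ is graded simple, and in this case $t=-\frac12\dim L_0$.
\end{theorem}

For nilpotent $L$ the codimensions are eventually zero. Our second result deals with graded identities and identifies $d$.

\begin{theorem}\label{t2}
Under the same assumptions,
$$
c_n^{gr}(\wt L)\sim C'n^{t'}d^n,
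$$
where $d$ is the integer from Theorem~\ref{t1}, $C'>0$, $t'\in\frac12\ZZ$ and $0\le t'-t\le\dim L_0\cdot\dim L_1$. Hence $\exp(\wt L)=\exp^{gr}(\wt L)=\exp^{gr}(L)$.
\end{theorem}

Thus $d$ can be read off from $L$ by Gordienko's formula for $\exp^{gr}(L)$ \cite{Go}. If $F$ is algebraically closed, then
$$
d=\max\,\dim L/\big(\Ann(I_1/J_1)\cap\dots\cap\Ann(I_r/J_r)\big).
$$
Here $J_i\subset I_i$ run over graded ideals with graded irreducible quotients, subject to one condition. For all graded complements $T_i$ of $J_i$ in $I_i$ that are stable under a fixed graded Levi subalgebra, some product $[[T_1,L,\dots,L],\dots,[T_r,L,\dots,L]]$ must be non-zero. We do not obtain a closed formula for $C$ or, in general, for $t$.

The numbers $t$ and $t'$ can differ. Let $\mathfrak g$ be simple and $L=\mathfrak g\oplus\mathfrak g\varepsilon$, where $\varepsilon$ is odd and $\varepsilon^2=0$. Then $\wt L$ is the tensor product of $\mathfrak g$ with a unital commutative algebra, so $c_n(\wt L)=c_n(\mathfrak g)$, whereas $c_n^{gr}(\wt L)=(n+1)c_n(\mathfrak g)$. Also, the example in \cite{ZM1}, graded trivially, shows that the assumption $\dim L<\infty$ cannot be dropped.

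Several ingredients of the proof come from earlier work. The use of annihilators of chief factors follows \cite{Z,Go}. Absorbing traces into alternating polynomials is Razmyslov's device \cite{Ra2}, and comparing codimensions with a trace ring goes back to \cite{Re2}. Forcing variables into the radical by alternation is an idea of Kemer; see \cite{AJK}, where the positions of such variables account for a power of $n$. The additional step here is to single out a large but fixed number of variables, through which traces can act, and to show that only an arbitrarily small proportion of the codimension is lost in this way.

\section{Basic notions and constructions}\label{s2}

Let $P_n$ be the space of multilinear polynomials in $x_1,\dots,x_n$ in the free non-associative algebra. For an algebra $A$, let $P_n(A)$ be the quotient of $P_n$ by the identities of $A$, and put $c_n(A)=\dim P_n(A)$. If $A$ is $\ZZ_2$-graded, define $P_{q,n-q}(A)$ in the same way, using graded identities in $q$ even and $n-q$ odd variables, and put
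$$
c_n^{gr}(A)=\sum_q\binom nq\dim P_{q,n-q}(A),\qquad \exp^{gr}(A)=\lim_{n\to\infty}\sqrt[n]{c_n^{gr}(A)}.
$$

Let $G=G_0\oplus G_1$ be the unital Grassmann algebra of countable rank. The envelope of a graded vector space $V$ is $\wt V=V_0\otimes G_0\oplus V_1\otimes G_1$. The product in $\wt L$ is $[a\otimes g,b\otimes g']=[a,b]\otimes gg'$.

The ordinary and graded codimensions of $\wt L$ are ranks of matrices whose entries are integer polynomials in the structure constants of $L$. The algebraic closure of the field generated by these constants embeds in $\CC$. Graded simplicity is not affected by an extension of algebraically closed fields. So \emph{we assume from now on that $F=\CC$}.

Let $V^1,\dots,V^n,E$ be finite dimensional graded spaces. An even linear map $f^\circ:V^1\otimes\dots\otimes V^n\to E$ defines a $G_0$-multilinear map $f:\wt V^1\times\dots\times\wt V^n\to\wt E$ by
$$
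f(v_1\otimes g_1,\dots,v_n\otimes g_n)=f^\circ(v_1,\dots,v_n)\otimes g_1\cdots g_n .
$$
We call $f$ a \emph{form}; it determines $f^\circ$. A form is \emph{scalar} if $E=E_0=\CC$, so that its values lie in $G_0$. We say that an argument \emph{lies in $V$} if it takes its value in $\wt V$. Forms can be composed and their arguments can be permuted. On $f^\circ$ a permutation acts with the sign of the induced permutation of the odd arguments.

A sequence $Q=(Q_n)$ of spaces of forms in $n$ variables on a graded Lie algebra is \emph{closed} if it is stable under permutations of the variables and under the substitutions $x_i\mapsto[x_i,x_{n+1}]$. We regard $P_n(\wt L)$ as a space of forms on $L$. It lies in the span $P_n^{gr}(\wt L)$ of the forms $f(\pi_{i_1}x_1,\dots,\pi_{i_n}x_n)$, where $f\in P_n(\wt L)$ and $\pi_0,\pi_1$ are the parity projections. This span has dimension $c_n^{gr}(\wt L)$.

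Let $\cP$ denote either of the sequences $(P_n(\wt L))$ and $(P_n^{gr}(\wt L))$. It is closed, and its forms commute with the graded automorphisms of $L$. If $f\in\cP_n$ and the $v_i$ are homogeneous, then $f^\circ(v_1,\dots,v_n)$ is a linear combination of Lie products of $v_1,\dots,v_n$.

Given an ordered list of linear maps $p_1,\dots,p_q$ defined on a vector space, we call the spaces $p_i(\ker p_1\cap\dots\cap\ker p_{i-1})$ its \emph{layers}. Their dimensions add up to the codimension of the common kernel.

Finally, for fixed $d\ge1$ we call a sequence \emph{negligible} if it is $O(n^{-a}d^n)$ for every $a$. By Hoeffding's inequality, the number of words of length $n$ in $d$ letters in which the multiplicity of some letter differs from $n/d$ by more than $\frac12n^{2/3}$ is negligible.

\section{Cocharacters in a hook}\label{s3}

For $\nu\vdash n$ let $[\nu]$ be the corresponding irreducible $S_n$-module, $d_\nu$ its dimension, $\nu'$ the conjugate partition, and $\hk(\nu)=n!/d_\nu$ the product of the hook lengths. The hook $H(k,l)$ is the set of partitions with $\nu_{k+1}\le l$.

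Let $W$ be a graded space with $\dim W_0=k$, $\dim W_1=l$ and $d=k+l\ge1$, and put $\Gamma=GL(W_0)\times GL(W_1)$. The irreducible polynomial $\Gamma$-modules $W_{\lambda,\mu}$ are indexed by pairs of partitions with at most $k$ and $l$ rows. For $|\lambda|+|\mu|=n$ the multiplicity of $W_{\lambda,\mu}$ in $W^{\otimes n}$ is
\begin{equation}\label{D}
D_{\lambda,\mu}=\binom n{|\lambda|}d_\lambda d_\mu=\frac{n!}{\hk(\lambda)\hk(\mu)}\le\frac{n!}{\prod\lambda_i!\prod\mu_j!}.
\end{equation}
For $Y=\bigoplus m_{\lambda,\mu}W_{\lambda,\mu}$ we put $\|Y\|=\sum m_{\lambda,\mu}D_{\lambda,\mu}$. Given $n$, a vector in $\ZZ^d$ is \emph{balanced} if all its entries are within $n^{2/3}$ of $n/d$.

To $\nu\in H(k,l)$ we attach the partitions $\alpha,\beta$ with $\alpha_i=\max(\nu_i-l,0)$ and $\beta_j=\max(\nu'_j-k,0)$. We use the following results of Berele and Regev \cite{BR1} (see also \cite{Se}). Under the signed action of $S_n$,
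\begin{equation}\label{SW}
W^{\otimes n}=\bigoplus_{\nu\vdash n,\ \nu\in H(k,l)}[\nu]\otimes S_\nu(W),
\qquad S_\nu(W)|_\Gamma=\bigoplus_{\lambda,\mu}c^\nu_{\lambda\mu'}W_{\lambda,\mu}.
\end{equation}
Here $S_\nu(W)$ is an irreducible $\mathfrak{gl}(k|l)$-module and the $c^\nu_{\lambda\mu'}$ are Littlewood--Richardson coefficients. If $\nu$ contains the $k\times l$ rectangle, then
\begin{equation}\label{fact}
\dim S_\nu(W)=2^{kl}\dim W_{\alpha,\beta}.
\end{equation}
For an $S_n$-module $Q$ let $\widehat Q$ be the space of $S_n$-coinvariants of $Q\otimes W^{\otimes n}$. This functor is exact and sends $[\nu]$ to $S_\nu(W)$.

\begin{lemma}\label{l1}
Let $\nu\in H(k,l)$, $\nu\vdash n$. Then $\sum_{\lambda,\mu}c^\nu_{\lambda\mu'}\le2^{kl}$. If $c^\nu_{\lambda\mu'}\ne0$, then $(\lambda,\mu)$ is obtained from $(\alpha,\beta)$ by adding at most $kl$ boxes, and $d_\nu\le D_{\lambda,\mu}\le n^{kl}d_\nu$.
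\end{lemma}

\begin{proof}
Write $\mathfrak{gl}(k|l)=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ in the usual block form. Some irreducible $\Gamma$-submodule $Y$ of $S_\nu(W)$ is killed by $\mathfrak g_1$. By the Poincar\'e--Birkhoff--Witt theorem $S_\nu(W)$ is a quotient of $\Lambda(\mathfrak g_{-1})\otimes Y$, which has at most $\dim\Lambda(\mathfrak g_{-1})=2^{kl}$ irreducible summands.

If $c^\nu_{\lambda\mu'}\ne0$, the Littlewood--Richardson rule gives $\nu_i\le\lambda_i+l$ and $\nu'_j\le\mu_j+k$. So $\alpha\subseteq\lambda$ and $\beta\subseteq\mu$, while $|\alpha|+|\beta|\ge n-kl$. The boxes of $\nu$ outside the $k\times l$ rectangle have the same hook lengths as in $\alpha$ or $\beta$. Hence $\hk(\nu)\le n^{kl}\hk(\alpha)\hk(\beta)\le n^{kl}\hk(\lambda)\hk(\mu)$. Finally, $[\nu]$ occurs in the module induced from $[\lambda]\otimes[\mu']$, which has dimension $D_{\lambda,\mu}$.
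\end{proof}

\begin{lemma}\label{l2}
Let $Q_n=\bigoplus_{\nu\in H(k,l)}m_\nu[\nu]$ be $S_n$-modules whose multiplicities are bounded by a polynomial in $n$. Then, up to a negligible term,
$$
\|\widehat Q_n\|=(4^{kl}+o(1))\dim Q_n .
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{l1} and (\ref{D}), those $\nu$ for which $(\alpha,\beta)$ is not balanced contribute negligibly to both sides. For the other $\nu$ the estimates below are uniform, and exactly $kl$ boxes are added in Lemma~\ref{l1} once $n$ is large.

By the hook-content formula, $D_{\lambda,\mu}=n!\dim W_{\lambda,\mu}/\Pi_{\lambda,\mu}$, where
$$
\Pi_{\lambda,\mu}=\prod_{(i,j)\in\lambda}(k+j-i)\prod_{(i,j)\in\mu}(l+j-i).
$$
If $c^\nu_{\lambda\mu'}\neq 0$, then $\Pi_{\lambda,\mu}\sim(n/d)^{kl}\Pi_{\alpha,\beta}$. So (\ref{fact}) gives
$$
\|S_\nu(W)\|\sim\Big(\frac{2d}n\Big)^{kl}\frac{n!}{\hk(\alpha)\hk(\beta)}.
$$
Each box of the $k\times l$ rectangle has hook length $\sim2n/d$ in $\nu$. Thus $\hk(\nu)\sim(2n/d)^{kl}\hk(\alpha)\hk(\beta)$ and $\|S_\nu(W)\|\sim4^{kl}d_\nu$.
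\end{proof}

Lemma~\ref{l1} also allows us to compare the two kinds of codimensions.

\begin{proposition}\label{p1}
If $\dim L_0=k$ and $\dim L_1=l$, then
$$
c_n(\wt L)\le c_n^{gr}(\wt L)\le(2n)^{kl}c_n(\wt L).
$$
\end{proposition}

\begin{proof}
The first inequality holds since $P_n(\wt L)\subseteq P_n^{gr}(\wt L)$. As $P_n(\wt L)$ embeds in $(L^*)^{\otimes n}\otimes L$, we have $P_n(\wt L)=\bigoplus_{\nu\in H(k,l)}m_\nu[\nu]$. The $S_q\times S_{n-q}$-module $P_{q,n-q}(\wt L)$ is a quotient of $P_n(\wt L)$. It embeds in $(L_0^*)^{\otimes q}\otimes(L_1^*)^{\otimes(n-q)}\otimes L$, so its constituents are modules $[\lambda]\otimes[\mu']$ where $\lambda,\mu$ have at most $k,l$ rows. Therefore
$$
c_n^{gr}(\wt L)\le\sum_\nu m_\nu\sum_{\lambda,\mu}c^\nu_{\lambda\mu'}D_{\lambda,\mu}\le(2n)^{kl}\sum_\nu m_\nu d_\nu ,
$$
as required.
\end{proof}

\section{Forms on reductive Lie algebras}\label{s4}

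In this section $U=\fs\oplus\fz\ne0$ is a graded reductive Lie algebra with $\fs=[U,U]$ and centre $\fz$. Put $k=\dim U_0$, $l=\dim U_1$, $d=k+l$ and $h=\dim\fs_0$. Let $\Delta_U\subseteq GL(U)$ be the connected group with Lie algebra $\ad\fs_0$. It is reductive, being the identity component of the fixed group of an involution of a semisimple group. We fix an \emph{admissible list} $V^1,\dots,V^m$. This means that each $V^i$ is a finite dimensional graded $U$-module, either trivial or graded irreducible, and that their direct sum is faithful.

Let $(V,\rho)$ be a non-trivial member of the list and let $\theta$ be its parity operator. In the envelope of $U\ltimes V$, left and right multiplication by $z\otimes g\in\wt U$ act on $\wt V$ as $\rho(z)\otimes g$ and $\rho'(z)\otimes g$, where $\rho'(z)=-\rho(z)\theta^{|z|}$.

A \emph{multiplication polynomial} $u(Z)$ is a linear combination of products of left and right multiplications by the variables of a non-empty set $Z$, each variable occurring once in each product. It is \emph{scalar on $V$} if, for $Z$ in $U$, it acts on $\wt V$ as multiplication by a scalar form in $Z$. For each non-trivial $V^i$ choose such a polynomial, with scalar form $\phi_i(Z_i)$, the sets $Z_i$ being disjoint. We call $\prod_i\phi_i(Z_i)$ a \emph{multiplier}.

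Let $W$ and $\Gamma$ be as in Section~\ref{s3}, and let $w_1,\dots,w_d$ be a homogeneous basis of $W$ with the even vectors first. Let $\cO$ be the ring of polynomial functions on the space $U_0^k\times U_1^l$ of even maps $X:W\to U$, and write $X_i=X(w_i)$. The groups $\Gamma$ and $\Delta_U$ act on $\cO$, and the actions commute. We introduce the following objects.
\begin{itemize}
\item $\cA\subseteq\cO$ is the span of all $\phi^\circ(X_{i_1},\dots,X_{i_e})$, where $\phi$ is a multiplier.
\item $\cM_V\subseteq\cO\otimes\End V$ is the non-unital algebra generated by all $\rho(X_i)$, $\rho'(X_i)$.
\item $\cT\subseteq\cO^{\Delta_U}$ is the unital algebra generated by the traces of the elements of all the $\cM_V$. It is $\Gamma$-stable.
\item $\delta=\delta_0\delta_1$, where $\delta_0=\det(X_1,\dots,X_k)^2$ and $\delta_1=\det(X_{k+1},\dots,X_d)^2$. An empty determinant is $1$.
\end{itemize}
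Fixing an even isomorphism $W\cong U$, we identify the open set $\delta\ne0$ with $\Gamma$.

\begin{lemma}\label{l3}
\begin{itemize}
\item[(a)] $\cO^{\Delta_U}$ is a finite $\cT$-module, and $\cT$ is finitely generated.
\item[(b)] $\cT$ contains $\delta_0$, $\delta_1$ and a non-zero element of degree $2$. Unless $U=U_1$, it contains a non-zero element of odd degree.
\item[(c)] $\cT[\delta^{-1}]=\CC[\Gamma]^{\Delta'}$, where $\Delta'\subseteq GL(U_0)\times GL(U_1)$ contains $\Delta_U$ with finite index.
\item[(d)] $\delta^\kappa\cT\subseteq\cA$ for all large $\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\rho$ denote the representation on $\bigoplus V^i$. It is completely reducible, since the socle of a graded module is graded. Suppose that the positive degree part $\cT_+$ of $\cT$ vanishes at $X$. Then the $\rho(X_i)$ generate a nilpotent algebra. Taking traces on the irreducible summands shows that $X_i\in\fs$.

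We use the minimal vector argument of Kempf and Ness \cite{KN}. Choose a graded compact real form of $\fs$ and a Hermitian product invariant under it. Then $\rho(\fs_0)$ and $\rho(\fs_1)$ are closed under adjoints. Let $X'$ be a point of $\overline{\Delta_UX}$ minimizing $\sum\tr(a_ia_i^*)$, where $a_i=\rho(X'_i)$. Differentiating, we see that $\sum[a_i,a_i^*]$ is orthogonal to all Hermitian elements of $\rho(\fs_0)$. It is such an element itself, so it is zero. Thus $\sum|a_iv|^2=\sum|a_i^*v|^2$ for every $v$, and the orthogonal complement of $\bigcap\ker a_i$ is stable under the $a_i$. As $\cT_+$ vanishes at $X'$, the $a_i$ generate a nilpotent algebra, so this complement is zero. Hence $X'=0$.

Therefore all homogeneous invariants of positive degree vanish at $X$. By the Nullstellensatz and the Reynolds operator, $\cT_+\cO^{\Delta_U}$ has finite codimension in $\cO^{\Delta_U}$. The graded Nakayama lemma and the Artin--Tate lemma give (a).

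(b) Put $b(x,y)=\sum_ic_i\tr_{V^i}(\rho(x)\rho(y))$. The spaces $\fs_0,\fs_1,\fz_0,\fz_1$ are mutually orthogonal, and $b$ is non-degenerate on $\fs$ if all $c_i=1$. By the graded Schur lemma, $x\in\fz_j$ acts on $V^i$ as $\gamma_i(x)J_i$, where $\gamma_i\in\fz_j^*$ and $J_i^2=1$. The $\gamma_i$ span $\fz_j^*$ by faithfulness, so $b$ is non-degenerate on $\fz_j$ for suitable $c_i$. Hence $b$ is non-degenerate on $U_0$ and on $U_1$ for generic $c_i$.

The functions $b(X_i,X_j)$ lie in $\cT$, and the two Gram determinants are non-zero multiples of $\delta_0$ and $\delta_1$. If $\fs\ne0$, some $b(X_i,[X_j,X_r])$ is non-zero. If $\fz_0\ne0$, some $\tr_{V^i}\rho(X_1)$ is non-zero. Otherwise $U=U_1$.

(c) By (a) and (b), the $\Gamma$-equivariant morphism $\Delta_U\backslash\Gamma\to\Spec\cT[\delta^{-1}]$ is finite and surjective. So its target is a homogeneous space $\Delta'\backslash\Gamma$ with $\Delta'/\Delta_U$ finite.

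(d) Let $V$ be a non-trivial member of the list. We first check that $\rho(U)$ and $\rho'(U)$ generate $\End V$. If $\rho(U_1)=0$, then $V$ is irreducible and Burnside's theorem applies. Otherwise the same theorem shows that $\rho(U)$ and $\theta$ generate $\End V$. This algebra is simple, so it is spanned by the products of $\theta$ and homogeneous elements of $\rho(U)$ that contain a factor from $\rho(U_1)$. Up to sign, all factors $\theta$ can be moved next to that factor, which proves the claim. Thus the values of $\cM_V$ at any point with $\delta\neq0$ fill $\End V$.

We need two central polynomials. The envelope of $\End V$ is the algebra $M_{p,q}$, where $p=\dim V_0$ and $q=\dim V_1$. By Razmyslov \cite{Ra1}, there is a multilinear polynomial $c$ which is not an identity of $M_{p,q}$ and has values in its centre $G_0\cdot1$. Let $c^\circ$ be the multilinear map on $\End V$ underlying this form. By Formanek \cite{F}, the ordinary matrix algebra $\End V$ has a multilinear central non-identity $c'$ alternating in $(\dim V)^2$ of its variables $y_1,y_2,\dots$. Alternation gives
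\begin{equation}\label{abs}
\dim V\cdot\tr(a)\,c'(y_1,y_2,\dots)=\sum_{i=1}^{(\dim V)^2}c'(y_1,\dots,ay_i,\dots).
\end{equation}

Let $\mathcal C_V$ and $\mathcal C'_V$ be the spans of the values of $c^\circ$ and of $c'$ on $\cM_V$. Both are non-zero and $\Gamma$-stable. They consist of scalar matrices belonging to $\cM_V$, so we may regard them as subspaces of $\cT$. We have $\mathcal C_V\mathcal C'_V\subseteq\mathcal C_V$, because the second factor can be absorbed in an argument of $c^\circ$. By (\ref{abs}), $\mathcal J=\prod_V\mathcal C_V\mathcal C'_V$ is a non-zero $\Gamma$-stable ideal of $\cT$.

Substituting products of multiplications in disjoint variables into $c$ gives multiplication polynomials that are scalar on $V$. Hence $\mathcal J\subseteq\prod_V\mathcal C_V\subseteq\cA$. By (c), $\mathcal J$ has no zeros on $\Spec\cT[\delta^{-1}]$, so it contains a power of $\delta$.
\end{proof}

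Let $\cS$ be the free supercommutative algebra on $U^*\otimes W$. Then $\cS=\cO\otimes\Lambda$, where $\Lambda$ is the exterior algebra on the odd part of $U^*\otimes W$. The component $\cS_n$ is the space of coinvariants of $(U^*)^{\otimes n}\otimes W^{\otimes n}$. Write $\langle\xi,w\rangle$ for the class of $\xi\otimes w$. The sign rule gives
\begin{equation}\label{prod}
\langle\xi,w\rangle\langle\xi',w'\rangle=\langle\xi\otimes\xi',w\otimes w'\rangle\qquad\text{for even }w.
\end{equation}
If $\phi$ is a scalar form and $w=w_{i_1}\otimes\dots\otimes w_{i_e}$, then the component of $\langle\phi^\circ,w\rangle$ in $\cO\otimes1$ is $\pm\phi^\circ(X_{i_1},\dots,X_{i_e})$. This component is zero for odd $w$.

For $\omega\in\CC S_{e+1}$ let $\omega_0$ denote the part of $\omega$ supported on $S_e$.

\begin{lemma}\label{l4}
There are a multiplier $\phi(z_1,\dots,z_e)$ and an element $\omega\in\CC S_{e+1}$ such that $\omega$ annihilates $(U^*)^{\otimes(e+1)}$ and $\omega_0\phi\ne0$.
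\end{lemma}

\begin{proof}
Take a large $\kappa>d$ and put $e=2\kappa d$. Let $Q$ be the $S_e$-module spanned by the multipliers of degree $e$. Then $\widehat Q$ maps onto the degree $e$ part of $\cA$, which contains $\delta^\kappa$. So $Q$ has a constituent $[\nu]$, $\nu\in H(k,l)$, with $c^\nu_{\lambda\mu'}\ne0$, where $\lambda$ and $\mu$ are the rectangles with $k$ and $l$ rows of length $2\kappa$. Since $\nu$ contains $\lambda$ and $\mu'$, adding the box $(k+1,l+1)$ to $\nu$ gives a partition $\nu^+\notin H(k,l)$.

Put $\omega=\sum_\sigma\chi_{\nu^+}(\sigma)\sigma$. It annihilates $(U^*)^{\otimes(e+1)}$ by (\ref{SW}). By the branching rule, $\omega_0$ acts on $[\nu]$ as the scalar $e!/d_\nu$. So $\omega_0$ does not kill every multiplier.
\end{proof}

Let $\Delta$ be a reductive group acting rationally by even maps on $U$, the $V^i$ and $L$, with image $\Delta_U$ in $GL(U)$.

\begin{proposition}\label{p2}
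For $n\ge0$ let $Q_n$ be a space of $\Delta$-equivariant forms
$$
f(y_1,\dots,y_m;x_1,\dots,x_n)\in\wt L,\qquad y_i\in\wt V^i,\quad x_j\in\wt U.
$$
Suppose that the sequence $Q$ is non-zero and is stable under permutations of the $x_j$ and under the substitutions $y_i\mapsto[x_{n+1},y_i]$ and $y_i\mapsto[y_i,x_{n+1}]$. Then $\dim Q_n\sim Cn^{-h/2}d^n$ for some $C>0$.
\end{proposition}

\begin{proof}
Put $E=\Hom(V^1\otimes\dots\otimes V^m,L)$. Then $Q_n\subseteq(U^*)^{\otimes n}\otimes E$. The multiplicity of $[\nu]$ in $Q_n$ is at most $\dim E\cdot\dim S_\nu(W)$, so Lemma~\ref{l2} applies. It suffices to prove the asymptotic formula for $\|\widehat Q_n\|$.

We have $\widehat Q=\bigoplus\widehat Q_n\subseteq(\cO\otimes\Lambda\otimes E)^\Delta$. Let $Y$ be the span of the lowest components of the elements of $\widehat Q$ with respect to the degree in $\Lambda$. Then $Y_n\cong\widehat Q_n$ as $\Gamma$-modules. The sequence $Q$ is stable under multiplication by multipliers, so $\cA Y\subseteq Y$ by (\ref{prod}). For $Y'=\cT Y$, Lemma~\ref{l3}(d) gives
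\begin{equation}\label{sand}
\delta^\kappa Y'\subseteq Y\subseteq Y'.
\end{equation}
The module of covariants $(\cO\otimes\Lambda\otimes E)^\Delta$ is finite over $\cO^{\Delta_U}$. Hence $Y'$ is a non-zero, finitely generated, torsion-free $\cT$-module with a compatible $\Gamma$-action. By Lemma~\ref{l3}(c), its localization is the module of sections of a homogeneous vector bundle:
\begin{equation}\label{bundle}
Y'[\delta^{-1}]\cong(\CC[\Gamma]\otimes E')^{\Delta'}
\end{equation}
for a finite dimensional $\Delta'$-module $E'\ne0$.

We claim that for large $n$ every highest weight vector of $Y'[\delta^{-1}]$ of degree $n$ and balanced weight lies in $Y$. By the Had\v ziev--Grosshans theorem \cite{Gr}, the invariants of a maximal unipotent subgroup of $\Gamma$ in $\cT$ form a finitely generated algebra, and those in $Y'$ form a finite module over it. Choose weight vectors $t_i$ generating the algebra and $v_j$ generating the module.

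Define the \emph{spread} of a weight $(\lambda,\mu)$ as $(\lambda_1-\lambda_k)+(\mu_1-\mu_l)$, omitting a term if $k$ or $l$ is zero. It is additive and is a non-negative integer on dominant weights. If $t_i$ has spread zero, then $t_i^2$ is a scalar multiple of a monomial in $\delta_0,\delta_1$. So our vector is a combination of vectors $\delta_0^a\delta_1^b\tau v_j$ of the same weight, where $a,b\in\ZZ$ and $\tau$ is a monomial in the $t_i$ containing each generator of spread zero at most once. A balanced weight has spread at most $4n^{2/3}$, so $\tau$ has $O(n^{2/3})$ factors. Comparing weights, the exponent of each non-constant $\delta_i$ is $n/(2d)+O(n^{2/3})\ge\kappa$. Now (\ref{sand}) proves the claim.

By (\ref{bundle}) and the Peter--Weyl theorem, $W_{\lambda,\mu}$ occurs in $Y'[\delta^{-1}]$ with multiplicity $\dim\Hom_{\Delta'}(U_{\lambda,\mu},E')$. These numbers are polynomially bounded, so unbalanced weights contribute negligibly. Thus, up to a negligible term,
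$$
\|Y_n\|=\dim\Hom_{\Delta'}(U^{\otimes n},E')=\int\overline{\chi_U(g)}^{\,n}\chi_{E'}(g)\,dg,
$$
where the integral is over a maximal compact subgroup of $\Delta'$. This subgroup has real dimension $h$.

We have $|\chi_U(g)|\le d$, with equality only for scalar $g$. By Lemma~\ref{l3}(b),(c), the only possible scalars are $\pm1$. For $\xi$ in the Lie algebra we have $\tr\xi=0$, so $\chi_U(e^\xi)=d+\frac12\tr\xi^2+O(|\xi|^3)$, and $\tr\xi^2$ is negative definite. Laplace's method shows that the integral is
$$
\big(C_0\dim E'+(-1)^nC_0\chi_{E'}(-1)+o(1)\big)n^{-h/2}d^n,\qquad C_0>0,
$$
where the second term is present only if $-1\in\Delta'$.

It remains to show that $\chi_{E'}(-1)=0$ if $-1\in\Delta'$. In this case $\cT$ is concentrated in even degrees, and $\chi_{E'}(-1)$ is the difference between the $\cT$-ranks of the parts of $Y'$ of even and odd degree. By Lemma~\ref{l3}(b), $U=U_1$. Hence $\cS=\cO$ and $Y=\widehat Q$. On a non-trivial $V^i$ we have $\rho(x)=\gamma(x)J$ with $\gamma\ne0$ and $J^2=1$. Up to a sign depending only on $n$, the substitution $y_i\mapsto[x_{n+1},y_i]$ tensors $f^\circ$ with $\gamma$ and applies a fixed invertible operator $J'$ to $E$. So $Y$, and therefore $Y'$, is stable under the injective $\cO$-linear map $\gamma(X_1)J'$ of degree one. Thus the two ranks are equal.
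\end{proof}

The next lemma shows that almost all of $Q_n$ is obtained by inserting a scalar factor at a bounded number of places. For a tuple $Z$ of $e$ of the variables $x_j$, the second factor in $\Phi(Z)Q_{n-e}$ is written in the remaining variables.

\begin{lemma}\label{l5}
Let $Q$ be as in Proposition~\ref{p2}. Let $\Phi\ne0$ be a scalar form on $U$ of degree $e\ge1$ with $\Phi Q_{n-e}\subseteq Q_n$ for all $n$. For every $\epsilon>0$ there is $b$ such that, for large $n$ and any disjoint $e$-tuples $Z_1,\dots,Z_b$,
$$
\dim\sum_{i=1}^b\Phi(Z_i)Q_{n-e}\ge(1-\epsilon)\dim Q_n .
$$
\end{lemma}

\begin{proof}
Write $n=pe+e'$ with $0\le e'<e$, and split the first $pe$ variables into consecutive blocks $Z_1,\dots,Z_p$. Choose ordered bases of $(U^*)^{\otimes e}$ and of $(U^*)^{\otimes e'}\otimes E$, the first containing $\Phi^\circ$. The basis vectors of $(U^*)^{\otimes n}\otimes E$ are then words, which we order lexicographically. Let $\Sigma_n$ be the set of leading words of the non-zero elements of $Q_n$, so that $|\Sigma_n|=\dim Q_n$.

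Since $\Phi$ is even, multiplication by $\Phi(Z_i)$ inserts the letter $\Phi^\circ$ in position $i$ of the leading word. Call a position $i\le p$ of $w\in\Sigma_n$ \emph{removable} if it carries $\Phi^\circ$ and its deletion gives a word of $\Sigma_{n-e}$. Let $g(w)$ be the proportion of removable positions. By Proposition~\ref{p2}, the mean of $g$ on $\Sigma_n$ is $|\Sigma_{n-e}|/|\Sigma_n|\to d^{-e}$.

For fixed $\eta>0$, the number of all words in which $\Phi^\circ$ has frequency above $d^{-e}+\eta$ is negligible, hence $o(|\Sigma_n|)$. So $g\le d^{-e}+\eta$ on all but $o(|\Sigma_n|)$ words. As $\eta$ is arbitrary and the mean tends to $d^{-e}$, it follows that $g\ge d^{-e}/2$ on all but $o(|\Sigma_n|)$ words.

Averaging over all sets of $b$ positions, we find one that contains a removable position of all but a proportion $(1-d^{-e}/2)^b+o(1)$ of $\Sigma_n$. These words are leading words of elements of the corresponding sum of subspaces. By $S_n$-symmetry, the dimension of the sum does not depend on the choice of the disjoint tuples.
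\end{proof}

\section{Existence of the asymptotics}

We return to an arbitrary $L$. It has a graded Levi subalgebra $\mathfrak l$ by Taft's theorem \cite{T}. Let $\Delta$ be the connected reductive group of graded automorphisms of $L$ with Lie algebra $\ad\mathfrak l_0$.

Consider a finite dimensional graded Lie algebra $B=U\oplus M\oplus A$ of the following kind. The subalgebra $U=\fs\oplus\fz$ is reductive and non-zero, $M=M^1\oplus\dots\oplus M^r$ is a sum of non-trivial graded irreducible $U$-modules, and $[M,M]=[A,B]=0$. Either $M$ is faithful, or $M=0$ and $U=\fs$ is graded simple. The \emph{components} of $B$ are the graded simple ideals $\fs^1,\dots,\fs^q$ of $\fs$, together with $\fz,M^1,\dots,M^r,A$. The group $\Delta$ acts on $B$ by graded automorphisms preserving the components, with image $\Delta_U$ in $GL(U)$.

A \emph{standard sequence} is a closed sequence $Q$ of $\Delta$-equivariant forms on such an algebra $B$, with values in $\wt L$, which has the following property. There are integers $s_0\ge0$ and $s_1,\dots,s_r\ge1$ such that, on arguments lying in components, the forms vanish unless exactly $s_0$ arguments lie in $A$ and exactly $s_i$ lie in $M^i$ for each $i$.

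Let $N$ be the largest nilpotent ideal of $L$. It is graded, and $L/N$ is reductive.

\begin{lemma}\label{l6}
There are finitely many standard sequences $Q$ such that $\dim\cP_n=\sum_Q\dim Q_n$ for large $n$. In each of them $U$ is a graded ideal of $L/N$. If $N=0$, then $M=A=0$ in each of them.
\end{lemma}

\begin{proof}
Choose graded ideals $L=N^{(0)}\supseteq N=N^{(1)}\supset\dots\supset N^{(c+1)}=0$ such that $E^i=N^{(i)}/N^{(i+1)}$ is a graded irreducible $L$-module for $1\le i\le c$. Then $N$ acts trivially on each $E^i$. Let $\gr L=L/N\ltimes(E^1\oplus\dots\oplus E^c)$, the second factor being abelian.

Fix $p\ge3$ such that all products with $p$ factors from $N$ vanish. Give $N^{(0)}$ and $L/N$ the weight $0$, and give $N^{(i)}$ and $E^i$ the weight $p^i$ for $i\ge1$. Let $\cP^w$ consist of those forms of $\cP$ that vanish on $N^{(i_1)}\times\dots\times N^{(i_n)}$ whenever the total weight exceeds $w$. Then $\cP^{-1}=0$, and $\cP^w=\cP$ for $w=p^{c+1}$.

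A form $f\in\cP^w$ induces a form $\gr f$ on $\gr L$. On tuples of total weight $w$ we evaluate $f$ at representatives, and on other tuples we put $\gr f=0$. The kernel of $f\mapsto\gr f$ is $\cP^{w-1}$. For $i,j\ge1$ the product $[N^{(i)},N^{(j)}]$ lies in $N^{(\max(i,j)+1)}$, whose weight exceeds $p^i+p^j$. Therefore $\cP^w$ is closed and $\gr$ commutes with substitutions. It suffices to treat the closed sequence $\gr\cP^w$ for one value of $w$.

A non-zero value of $\gr f$ has fewer than $p$ arguments of positive weight. So the number of arguments in $E^i$ is the $i$-th digit of $w$ in base $p$. Call $E^i$ \emph{present} if this digit is non-zero. Let $M$ be the sum of the non-trivial present modules. Write $L/N=U\oplus\mathfrak a$ as a sum of graded ideals, where $\mathfrak a=\Ann M$. Let $A$ be the sum of the centre of $\mathfrak a$ and the trivial present modules. We make two observations.

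(i) \emph{Let $\ft$ be a graded simple ideal of $[\mathfrak a,\mathfrak a]$. If some argument of a non-zero value lies in $\ft$, then all of them do.} Here the arguments are taken from $\ft$, from its centralizer in $L/N$, and from the present modules. Lift $\ft$ to $\mathfrak l$. All arguments outside $\ft$ are killed by $\ft$. By Weyl's theorem they have homogeneous representatives in the centralizer of $\ft$ in $L$. A Lie product that mixes elements of $\ft$ and of its centralizer is zero.

(ii) \emph{The number of arguments in $A$ in a non-zero value is bounded.} It suffices to bound the number of arguments of $(\gr f)^\circ$ equal to a given homogeneous central element of $\mathfrak a$. Lift it to a homogeneous $x\in L$. The generalized null space $L'$ of $\ad x$ is a graded subalgebra. As $x$ kills $L/N$ and the present modules, all arguments have representatives in $L'$. The ideal $\CC x+(L'\cap N)$ of $L'$ is solvable and is spanned by elements acting nilpotently on $L'$. By Lie's theorem it is nilpotent. So products in $L'$ with more than $\dim L$ factors equal to $x$ vanish.

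Suppose that $M\ne0$. By (i), restriction to $B=U\oplus M\oplus A$ is injective. Taking the part of a form with exactly $s_0$ arguments in $A$ commutes with substitutions, since $A$ is an abelian direct summand of $B$. By (ii), only finitely many $s_0$ occur. The layers for these projections are standard sequences.

Suppose that $M=0$. By (i) and (ii), a form of large degree is determined by its restrictions to the ideals $\ft$. The layers for these restrictions are standard sequences with $B=\ft$. If $N=0$, only this case occurs.
\end{proof}

Fix a standard sequence $Q$, and put $d=\dim U$, $h=\dim\fs_0$ and $s=s_1+\dots+s_r$. Fix also an integer $K$, and write the forms of $Q_{K+n}$ as $f(y_1,\dots,y_K;x_1,\dots,x_n)$.

A \emph{type} is a list $\mathbf v=(V^1,\dots,V^K)$ of components of $B$. It is \emph{good} if for every $j\le q$ more than $s$ of its entries belong to $\{\fs^j,M^1,\dots,M^r\}$. Order the good types so that those with more entries among the $M^i$ come first. Each type defines a restriction map, which lets $y_i$ range over $V^i$. Let $R_n^{\mathbf v}$ be the layers of $Q_{K+n}$ for the restrictions to the good types.

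\begin{lemma}\label{l7}
If the sequence $R=R^{\mathbf v}$ is non-zero, then $\dim R_n\sim Cn^{j-h/2}d^n$ for some $C>0$ and some integer $0\le j\le s+s_0$.
\end{lemma}

\begin{proof}
Clearly $R$ is stable under permutations and substitutions in the variables $x_i$. Let $\bar x$ denote the projection of $x$ to $\wt U$. We claim that $R$ is also stable under
\begin{equation}\label{mark}
y_i\mapsto[\bar x_{n+1},y_i],\qquad y_i\mapsto[y_i,\bar x_{n+1}].
\end{equation}
Indeed, make these substitutions in $f\in Q$ with $x_{n+1}$ in place of $\bar x_{n+1}$, and restrict to a good type. The result differs from that of (\ref{mark}) by values of $f$ on types in which an entry contained in $U$ has been replaced by some $M^j$. Such types are good and come earlier. So vanishing on the types before $\mathbf v$ is preserved, and the induced operation on $R$ is (\ref{mark}).

Since $R\ne0$, at most $s$ entries of $\mathbf v$ are among the $M^i$. Hence every $\fs^j$ occurs in $\mathbf v$. There are fixed numbers $a\le s$ and $b\le s_0$ such that, in a non-zero value, exactly $a$ of the $x_i$ lie in $M$ and exactly $b$ lie in $A$.

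For disjoint sets $I,J\subseteq\{1,\dots,n\}$ of sizes $a,b$, let $f_{I,J}$ be the restriction of $f\in R_n$ to $x_i$ in $M$ for $i\in I$, to $x_j$ in $A$ for $j\in J$, and to the other $x$'s in $U$. Up to renaming the variables, the space of these restrictions does not depend on $(I,J)$. Denote it by $\bar R_{n-a-b}$.

Restricting further each $x_i$, $i\in I$, to one of $M^1,\dots,M^r$ divides $\bar R$ into layers $\bar R^{\mathbf m}$, indexed by lists $\mathbf m$ of $a$ modules. If $\bar R^{\mathbf m}\ne0$, then every $M^i$ and every $\fs^j$ occurs in $(\mathbf v,\mathbf m)$, so this list is admissible. Proposition~\ref{p2} applies to $\bar R^{\mathbf m}$, with the variables indexed by $I\cup J$ counted among the $y$'s. Therefore $\dim\bar R_n\sim C_1n^{-h/2}d^n$ with $C_1>0$, and it remains to prove that
\begin{equation}\label{ind}
\dim R_n\sim\frac{n^{a+b}}{a!\,b!}\dim\bar R_{n-a-b}.
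\end{equation}
The upper bound holds because $f$ is determined by all the $f_{I,J}$. For the lower bound we may assume that $a+b>0$.

Fix $I$, $J$ and a list $\mathbf m$ with $\bar R^{\mathbf m}\ne0$. We define two kinds of operations on $R$ that force the variables indexed by $I$ and $J$ into $M$ and $A$. Each operation introduces new \emph{auxiliary} variables, and we describe its effect only when these lie in $U$.

\emph{The operation for $j\in J$.} Take $\phi$ and $\omega$ from Lemma~\ref{l4} for $U$ and the list $(\mathbf v,\mathbf m)$. Apply the multiplication polynomials that define $\phi$, in auxiliary variables $Z$, to the corresponding variables $y_i$ (by means of (\ref{mark})) and $x_i$, $i\in I$. Then apply $\omega$ to the variables $(Z,x_j)$.

Suppose that all $x_i$, $i\in I$, lie in $M$. If $x_j$ lies in $U$, the result vanishes by the choice of $\omega$. If $x_j$ lies in $A$, then multiplication by $x_j$ or $\bar x_j$ is zero, so only $\omega_0$ contributes. On the list $\mathbf m$ the effect is then multiplication by $\omega_0\phi\neq0$.

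\emph{The operation for $i\in I$.} Take a multiplier $\psi$ and a group algebra element $\eta$ from Lemma~\ref{l4} for the algebra $\fs$ and the list $\fs^1,\dots,\fs^q$. If $\fs=0$, put $\psi=\eta=1$. Regard $\psi$ as a form on $B$ by means of the projection $B\to\fs$. Since each $\fs^j$ occurs in $\mathbf v$, (\ref{mark}) shows that $\psi R\subseteq R$. Choose a multiplication polynomial $u_i$ that is scalar and non-zero on the module assigned to $x_i$ by $\mathbf m$; one of the factors of $\phi$ provides it. By $G_0$-multilinearity, $R$ is stable under the substitution
$$
x_i\mapsto u_i(Z')\,\xi,\qquad \xi=\eta\big(\psi(Z)x_i\big),
$$
where $Z,Z'$ are auxiliary and $\eta$ permutes $(Z,x_i)$.

If $x_i$ lies in $U$, then the projection of $\xi$ to $\fs$ vanishes by the choice of $\eta$, so $\xi$ lies in $\fz$. If $x_i$ lies in $M$ or $A$, then $\xi=(\eta_0\psi)(Z)x_i$. Now $u_i(Z')$ kills $\fz$ and $A$. So the result vanishes unless $x_i$ lies in $M$, and on $\mathbf m$ the effect is again multiplication by a non-zero scalar form.

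Apply to $f\in R$ first the operations for all $j\in J$ and then those for all $i\in I$. Let $g$ be the result and let $Z$ now be the tuple of all auxiliary variables. Suppose that $(I',J')$ avoids $Z$ and $g_{I',J'}\ne0$. The operations of the second kind force $I'=I$, and then those of the first kind force $J'=J$. The restriction of $g_{I,J}$ to any list $\mathbf m'$ depends only on the restriction of $f_{I,J}$ to $\mathbf m'$, since the $M^i$ are $U$-modules. For $\mathbf m'=\mathbf m$ it is obtained by multiplication by a fixed scalar form $\Phi_{\mathbf m}(Z)$. This form is non-zero, being a product of non-zero scalar forms in disjoint variables. In particular, $\Phi_{\mathbf m}\bar R^{\mathbf m}\subseteq\bar R^{\mathbf m}$.

Let $\epsilon>0$, and reserve a set $\Omega\subseteq\{1,\dots,n\}$ of large fixed size for auxiliary variables. For $(I,J)$ avoiding $\Omega$, consider the forms $g\in R_n$ such that $g_{I',J'}=0$ for all other pairs avoiding $\Omega$. Let $Y_{I,J}\subseteq\bar R_{n-a-b}$ be the space of their restrictions $g_{I,J}$. By the previous paragraph, the $\mathbf m$-th layer of $Y_{I,J}$ contains all products $\Phi_{\mathbf m}(Z)\bar f$ of the appropriate degree, with $\bar f\in\bar R^{\mathbf m}$ and $Z$ indexed in $\Omega$. If $|\Omega|$ is large enough, Lemma~\ref{l5} gives $\dim Y_{I,J}\ge(1-\epsilon)\dim\bar R_{n-a-b}$ for all large $n$. Hence
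$$
\dim R_n\ge\sum_{I,J}\dim Y_{I,J}\ge(1-\epsilon)\binom{n-|\Omega|}{a}\binom{n-|\Omega|-a}{b}\dim\bar R_{n-a-b},
$$
which proves (\ref{ind}).
\end{proof}

\begin{proposition}\label{p3}
If $Q$ is a non-zero standard sequence, then $\dim Q_n\sim Cn^{j-h/2}d^n$ for some $C>0$ and some integer $0\le j\le s+s_0$.
\end{proposition}

\begin{proof}
We first show that some $R^{\mathbf v}$ is non-zero whenever $K\ge q(s+1)$. Take a non-zero value of some $f^\circ$, $f\in Q$, on homogeneous elements of components. For each $j$, one of the arguments lies in a component $V$ with $[\fs^j,V]=V$. This is a suitable $M^i$ if $M\ne0$, and is $U$ otherwise. Writing that argument as a sum of commutators, we obtain a non-zero value of a form of $Q$ with one more argument in $\fs^j$. The same argument with $U$ in place of $\fs^j$ raises the degree even if $\fs=0$. Repeating this and permuting the variables, we get a form of $Q$ that is non-zero on a good type.

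By Lemma~\ref{l7}, for such $K$ we have
$$
a_K(n):=\sum_{\mathbf v}\dim R^{\mathbf v}_{n-K}\sim C_Kn^{j_K-h/2}d^n,\qquad C_K>0,\quad 0\le j_K\le s+s_0.
$$
Moreover $\dim Q_n=a_K(n)+\dim Q'_n$, where $Q'_n$ consists of the forms that vanish on all good types.

To estimate $\dim Q_n'$, choose homogeneous bases of $L$ and of the components of $B$. The coordinates of $f^\circ$ are indexed by a word of length $n$ in the basis of $B$ and by a basis vector of $L$. Choose a set $\Sigma$ of coordinates that form a basis of the dual space of $Q_n$. For every $\sigma\in S_n$ the set $\sigma\Sigma$ is such a basis as well. Hence $\dim Q'_n$ is at most the number of elements of $\sigma\Sigma$ whose first $K$ letters do not have a good type. We average this bound over $\sigma$.

Every word occurring in $\Sigma$ has exactly $s+s_0$ letters outside $U$. So all but a negligible number of them contain each basis vector of $U$ at least $n/(2d)$ times. For such a word, the number of letters from $\fs^j$ among $K$ random distinct positions has mean at least $K/(2d)$ and variance at most $K$. By Chebyshev's inequality, the type fails to be good with probability at most $\epsilon_K$, where $\epsilon_K$ does not depend on $n$ and tends to $0$ as $K\to\infty$. Thus, up to a negligible term,
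$$
(1-\epsilon_K)\dim Q_n\le a_K(n)\le\dim Q_n .
$$

It follows that $j_K$ has the same value $j$ for all large $K$. Moreover, the lower and upper limits of $\dim Q_n/(n^{j-h/2}d^n)$ both lie between $C_K$ and $C_K/(1-\epsilon_K)$. They are therefore positive and finite, and letting $K\to\infty$ shows that they coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Apply Lemma~\ref{l6} to $\cP_n=P_n(\wt L)$. Since $L$ is not nilpotent, $\cP_n\ne0$ for every $n$, so at least one of the standard sequences is non-zero. By Proposition~\ref{p3}, for large $n$ the codimension $c_n(\wt L)$ is a finite non-empty sum of terms asymptotic to $C_in^{t_i}d_i^n$. Here $C_i>0$, $t_i\in\frac12\ZZ$, and $d_i$ is the dimension of a non-zero ideal $U$ of $L/N$. The terms with the lexicographically largest pair $(d_i,t_i)$ give the required formula.

If $d=\dim L$, then $N=0$ and $U=L$ for some standard sequence. Then $M=0$, so $L$ is graded simple. Conversely, if $L$ is graded simple, then $\cP$ itself is standard, with $B=U=L$ and $s=s_0=0$. Proposition~\ref{p3} gives $d=\dim L$ and $t=-\frac12\dim L_0$.
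\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
The same argument, applied to $\cP_n=P_n^{gr}(\wt L)$, gives $c_n^{gr}(\wt L)\sim C'n^{t'}(d')^n$ with $C'>0$ and $t'\in\frac12\ZZ$. By Proposition~\ref{p1}, $d'=d$ and $0\le t'-t\le\dim L_0\cdot\dim L_1$. Finally, the multilinear graded identities of $L$ and $\wt L$ correspond to each other under a change of signs of monomials \cite[Lemma~2]{RZ}. Hence $c_n^{gr}(\wt L)=c_n^{gr}(L)$ and $d=\exp^{gr}(L)$.
\end{proof}

\end{document}
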